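\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\complex}{\mathbf C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\ga}{\mathfrak a}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\sh}{\mathsf h}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\lra}{\longrightarrow}
\newcommand{\demo}{\noindent{\sc Proof.}\;}

\begin{document}
\title[The bipartite Brill--Gordan locus]{The minimal equations of the bipartite Brill--Gordan locus}
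\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{13cm}{\small {\sc Abstract.}
For integers $a>b\ge 1$, let $X$ be the variety of forms $L_1^aL_2^b$,
where $L_1,L_2$ are linear forms in $n+1$ variables. We determine the
minimal generators of the ideal of $X$ as $GL_{n+1}$-modules, for all
$n,a,b$. They have degree at most four. The quartic generators form at
most four irreducible modules, unless $a=b+1$, when the number of modules
grows with the degree. The main step is to solve an overdetermined system
of recurrences which comes from the coupling of three angular momenta.}

\bigskip

\mbox{\small AMS subject classification (2020): 13A50, 13D02, 14N05, 20G05.}

\section{Introduction}

\subsection{}
We work over $\complex$. Let $V$ be a vector space of dimension $n+1\ge2$
with dual $W$. We write $S_\lambda$ for the Schur module $S_\lambda V$.
Fix integers $a>b\ge1$, and set
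\[ d=a+b,\qquad k=a-b. \]
The {\sl bipartite Brill--Gordan locus} is
\[ X=X^{(a,b)}=\{[L_1^aL_2^b]: L_1,L_2\in W\setminus\{0\}\}\subseteq\P S_dW. \]
Let $I$ be its ideal in $R=\bigoplus_r S_r(S_dV)$, and let
\[ M^{(r)}=I_r/R_1I_{r-1} \]
be the module of minimal generators of degree $r$.

Abdesselam and Chipalkatti \cite[Theorem 1.1]{AC2} proved that $I$ has
Castelnuovo regularity
\[ m_0=\Big\lceil\max\Big\{4,\;n+2+\frac{1-n}{d},\;2n+1-\frac nb\Big\}\Big\rceil, \]
and concluded that $M^{(r)}=0$ for $r>m_0$. We replace this conclusion by
an exact description of every $M^{(r)}$.

\subsection{}
For a partition $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ of $3d$ (zero parts
are allowed), let $c_\lambda$ be the number of even integers $p$ such that
\[ p\le\min\{\lambda_2,\,2d-\lambda_2,\,2b\},\qquad
3p-\min\{2\lambda_2+\lambda_3,\,\lambda_1+2\lambda_3\}\in\{0,2,3,4,\dots\}. \]
Let $\epsilon_\lambda=1$ if $\lambda_3=0$, $\lambda_2\le3b$ and $\lambda_2\ne1$,
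and let $\epsilon_\lambda=0$ otherwise. Finally, let $\cW$ be the set of
integers $w$ which satisfy at least one of the following conditions:
\begin{itemize}
\item[W1.] $w\in\{4,6\}$ and $b\ge2$,
\item[W2.] $w=8$ and $b\ge3$,
\item[W3.] $w=2d$ and $a\le2b$,
\item[W4.] $w$ is even, $6\le w\le 2d$, and $a=b+1$.
\end{itemize}

\begin{Theorem}\label{main}\sl
For all $n\ge1$ and $a>b\ge1$, we have $M^{(r)}=0$ unless $r\in\{2,3,4\}$.
Moreover, there are isomorphisms of $GL(V)$-modules
\[ M^{(2)}=\bigoplus_{b<i\le d/2}S_{(2d-2i,2i)},\qquad
M^{(3)}=\bigoplus_\lambda S_\lambda^{\oplus(c_\lambda-\epsilon_\lambda)},\qquad
M^{(4)}=\bigoplus_{w\in\cW}S_{(4d-w,w)}. \]
\end{Theorem}

Thus, if $b\ge2$, the largest degree of a minimal generator is exactly four
in any number of variables. For binary forms with $b\ge3$ and $a\ge b+2$, the
quartic generators are three covariants of orders $4d-8$, $4d-12$, $4d-16$,
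together with one invariant if $a\le2b$.

\subsection{Earlier work}
The formula for $M^{(2)}$ is in \cite{AC2}. For $n=1$, that paper proves
generation in degrees $\le4$, as conjectured in \cite{Ch}, and gives a
redundant system of quartic equations. It also finds the minimal generators for
ternary quintics of type $(3,2)$ by a machine computation.

For $b=1$, the locus $X$ is the tangential variety of a Veronese variety, and
Theorem~\ref{main} is due to Oeding and Raicu \cite{OR}. For $b\ge2$ the
minimal generators appear to have been known only in isolated cases, even
for binary forms; Lee and Sturmfels \cite[Table 1]{LS} list their numbers
for $n=1$, $d\le7$. The case of two equal parts is the subject of \cite{AC1}.
Recently Raicu, Sam, Weyman and Yang \cite{RSWY} have found the entire
resolution for binary forms with any number of equal parts. We do not consider
higher syzygies here.

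\subsection{}
Section~\ref{sec.red} reduces the generators of degree $\ge4$ to binary
forms, and Section~\ref{sec.cubic} treats the cubics. The quartics are the real
difficulty. In Section~\ref{sec.lower} we show that those listed in the theorem
are needed. To exclude all others, we translate the problem into a pair of
three-term recurrences (Sections~\ref{sec.ang} and~\ref{sec.elim}), and decide when
they have a common solution (Section~\ref{sec.rec}). One range of weights escapes
this analysis, and is settled in Section~\ref{sec.end} by factoring a $6\times6$
determinant. Section~\ref{sec.ex} contains examples.

\section{Reduction to binary forms}\label{sec.red}

Let $A=R/I$ and $\tilde A=\bigoplus_{r\ge0}H^0(\O_X(r))$. The parametrization
$f:\P W\times\P W\lra X$ gives inclusions $A\subseteq\tilde A\subseteq B$, where
\[ B_r=S_{ra}\otimes S_{rb}=\bigoplus_{0\le p\le rb}S_{(rd-p,p)}. \]
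We will use the following results from \cite[\S\S 1, 3, 4]{AC2}.

\begin{Theorem}[Abdesselam--Chipalkatti]\label{AC}\sl \
\begin{enumerate}
\item For $r\ge1$, the space $\tilde A_r$ consists of the summands of $B_r$ with
$p\ne1$. If $r\ge3$, then $A_r=\tilde A_r$. The space $A_2$ consists of the summands
of $B_2$ with $p$ even.
\item If $n=1$, then $I$ has regularity $4$, and $f_*\O/\O_X$ is the canonical
sheaf of the rational normal curve. Hence
$B/\tilde A=\bigoplus_{r\ge1}H^0(\O_{\P^1}(rd-2))$.
\end{enumerate}
\end{Theorem}

Since $I_1=0$, part (1) gives $M^{(2)}$. The next lemma combines two known
principles, namely the equations of rank varieties \cite{Po} and
inheritance \cite{LM}.

\begin{Lemma}\label{reduction}\sl
Let $r\ge4$. If $S_\lambda$ occurs in $M^{(r)}$, then $\lambda$ has at most two
parts. The multiplicity of such an $S_\lambda$ in $M^{(r)}$ is independent of $n$.
In particular, $M^{(r)}=0$ for $r\ge5$.
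\end{Lemma}

\demo Regard $S_d^{\otimes r}$ as the space of polynomials in $r$ vectors which
have degree $d$ in each. By \cite{DEP}, the components $S_\lambda$ with at least
three parts make up its intersection with the ideal of $3\times3$ minors of
these vectors. A minor involves only three of the vectors. Hence, after reordering
the factors, the product of a minor and a monomial has the form $g\otimes g'$, where all
components of $g\in S_d^{\otimes3}$ have three parts. The image of $g$ in $R_3$ lies in
$I_3$, because $B$ has no such components. This proves the first claim.

If $\lambda$ has at most two parts, then the vectors of weight $\lambda$ in $I_r$ and
in $R_1I_{r-1}$ involve only the first two basis vectors of $V$. The highest weight
vectors among them are therefore the same as for $n=1$. The last claim now follows
from Theorem~\ref{AC}(2). \qed

\begin{Remark}\rm
The same argument applies when $a=b$. In that case the ideal is generated by cubics
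for $n=1$ (see \cite[\S 7]{AC1}), and hence for all $n$.
\end{Remark}

\section{The cubic generators}\label{sec.cubic}

By Theorem~\ref{AC}, the multiplicity of $S_\lambda$ in $A_3$ is $\epsilon_\lambda$.
The formula for $M^{(3)}$ thus follows from the next proposition. Its proof is an
equivariant form of the classical lemma of Jordan (see \cite{GY}).

\begin{Proposition}\sl
If $S_\lambda\ne0$, then its multiplicity in $R_3/R_1I_2$ is $c_\lambda$.
\end{Proposition}

\demo Identify $S_d^{\otimes3}$ with the polynomials of degree $d$ in each of
three vectors $\alpha,\beta,\gamma$. Write
$(\alpha\beta)=\alpha_0\beta_1-\alpha_1\beta_0$, and let $(\alpha\beta\gamma)$ be the
leading $3\times3$ minor. The highest weight vectors of weight $\lambda$ are spanned by
the monomials
\[ \alpha_0^{i_1}\beta_0^{i_2}\gamma_0^{i_3}\,
(\beta\gamma)^{j_1}(\gamma\alpha)^{j_2}(\alpha\beta)^{j_3}\,(\alpha\beta\gamma)^{\lambda_3} \]
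with $j_1+j_2+j_3=\lambda_2-\lambda_3$ and $i_\nu-j_\nu=d-\lambda_2$. Put
\[ x=(\alpha\beta)\gamma_0,\qquad y=(\beta\gamma)\alpha_0,\qquad z=(\gamma\alpha)\beta_0. \]
These generate the ring $P=\complex[x,y,z]/(x+y+z)$. Our space of highest weight
vectors is then $\Xi\,P_m$, where $m=\min\{\lambda_1-\lambda_2,\lambda_2-\lambda_3\}$ and
\[ \Xi=(\alpha\beta\gamma)^{\lambda_3}\,
[(\alpha\beta)(\beta\gamma)(\gamma\alpha)]^{\max\{0,\lambda_2-d\}}\,
(\alpha_0\beta_0\gamma_0)^{\max\{0,d-\lambda_2\}}. \]
Let $p_0=\lambda_3+\max\{0,\lambda_2-d\}$ and $p_1=p_0+m$, so that
\[ p_1=\min\{\lambda_2,2d-\lambda_2\},\qquad
p_0+2p_1=\min\{2\lambda_2+\lambda_3,\lambda_1+2\lambda_3\}. \]

Along the locus where $\alpha$ and $\beta$ are proportional, the summand
$S_{(2d-p,p)}$ of $S_d\otimes S_d$ vanishes to order exactly $p$. The elements
$\Xi\,x^{p-p_0}(y-z)^{p_1-p}$, for $p_0\le p\le p_1$, form a basis of $\Xi P_m$. The
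$p$-th element vanishes to order $p$, and the exchange of $\alpha$ and $\beta$ multiplies
it by $(-1)^p$. Now $R_1I_2$ is the image of the polynomials which vanish to order $>2b$.
Let $h=\max\{0,2b+1-p_0\}$, and consider the $\mathfrak S_3$-equivariant map
\begin{equation}\label{jordan}
\Xi\,x^hP_{m-h}\oplus\Xi\,y^hP_{m-h}\oplus\Xi\,z^hP_{m-h}\lra\Xi\,P_m .
\end{equation}
The multiplicity we want is the dimension of the $\mathfrak S_3$-invariants in its
cokernel. For $h\le m$, the dual of this cokernel is the space of binary $m$-ics which
vanish to order $m-h+1$ at three distinct points. Hence (\ref{jordan}) is always
injective or surjective, and so is its restriction to invariants.

The invariants in the source are counted by the even $p\in[p_0,p_1]$ with $p>2b$.
Let $\varepsilon\in\{0,1\}$ be the parity of $p_1$. The invariants in the target
correspond to the elements of $P_m$ which are symmetric in $x,y,z$ if $\varepsilon=0$, and
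alternating if $\varepsilon=1$. Their number is the coefficient of $T^{m-3\varepsilon}$ in
\[ \frac1{(1-T^2)(1-T^3)}=\frac{1+T^2+T^3+T^4+\cdots}{1-T^6}. \]
If $p=p_1-\varepsilon-2i$, then $m-3\varepsilon-6i=3p-p_0-2p_1$. So this number
counts the even $p\le p_1$ with $3p-p_0-2p_1\in\{0,2,3,\dots\}$. Both sets of
integers are final segments of the even integers in $[p_0,p_1]$. The invariants in the
cokernel are therefore counted by the members of the second set which are $\le2b$. \qed

\section{The existence of quartic generators}\label{sec.lower}

From now until the end of Section~\ref{sec.end} we assume $n=1$, and write $U=R_1=S_d$.
We call $w$ the {\sl weight} of a summand $S_{(rd-w,w)}$ of $R_r$. For $0\le w\le2d$, let
$m_w$ be the multiplicity of weight $w$ in $M^{(4)}$. As an $SL_2$-module,
\[ S_{(4d-w,w)}=S_{2J},\qquad\text{where } J=2d-w. \]
We have to show that $m_w=1$ for $w\in\cW$, and $m_w=0$ otherwise. If $d=3$, then $X$ is
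the discriminant surface and this is clear. Hence assume $d\ge4$.

\begin{Lemma}\label{invariant}\sl
We have $m_{2d}=1$ if $a\le2b$, and $m_{2d}=0$ otherwise.
\end{Lemma}

\demo The dual of $R_4/R_1I_3$ consists of the symmetric tensors in $A_3^*\otimes U^*$.
An $SL_2$-invariant in $(U^*)^{\otimes4}$ is a polynomial in the bracket products
$(12)(34)$ and $(13)(24)$, so it is fixed by the Klein four-group. If it is symmetric in three
factors, then it is symmetric in all four. The number of invariants in $R_4/R_1I_3$ is
therefore the multiplicity of $S_d$ in $A_3$. This is $1$ if $d\le3b$, and $0$ otherwise.
On the other hand $A_4$ has no invariants, since $4b<2d$. \qed

\begin{Proposition}\label{lower}\sl
If $w\in\cW$, then $m_w\ge1$.
\end{Proposition}

\demo Condition W3 has just been treated. Assume W4, and let $v_i=x_0^{d-i}x_1^i$.
The module $I_3^\perp\subseteq S_3(S_dW)$ contains $v_b^3$ and $v_{b+1}^3$, since
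$[v_b],[v_{b+1}]\in X$. Applying the raising operator to the latter, we see that it
contains $v_bv_{b+1}^2$. Applying the lowering operator twice to the former, we then see
that it contains $v_b^2v_{b+2}$. Thus every element of $I_3$ has zero derivative at $v_b$ in
the direction $v_{b+2}$. The same follows for every element of $R_1I_3$.

As observed in \cite[\S 8]{AC2}, the four forms $x_iF_{x_j}$ are dependent when $[F]\in X$.
So the coordinates of
\[ x_0F_{x_0}\wedge x_1F_{x_1}\wedge x_0F_{x_1}\wedge x_1F_{x_0}\in\wedge^4S_dW \]
lie in $I_4$. The derivative of this expression at $v_b$ in the direction $v_{b+2}$ is a
nonzero multiple of $\Omega=v_{b-1}\wedge v_b\wedge v_{b+1}\wedge v_{b+2}$. Consequently
$m_w\ge1$ whenever $\Omega$ has a nonzero component of type $S_{2J}$. Division by the
Vandermonde determinant gives an isomorphism $\wedge^4S_d\simeq S_4(S_{d-3})$, which takes
$\Omega$ to the fourth power of the vector $(x_0x_1)^{b-1}$. By \cite[Theorem 1.1]{AC1}, the
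map $S_r(S_{2e})\lra S_2(S_{re})$ given by restriction to the forms $(L_1L_2)^e$ is
surjective for $r\ge2$. Hence the orbit of $\Omega$ spans a copy of $S_2(S_{4b-4})$. This
contains $S_{2J}$ for every even $J\le 4b-4=2d-6$, as required.

Now assume W1 or W2, but not W4. Then $w\le\min\{d,3b\}$. By the Cayley--Sylvester
formula, a weight $i\le d$ occurs in $R_r$ as often as there are partitions of $i$ with parts
in $\{2,\dots,r\}$. Subtracting $A_r$, we find for $w=4,6,8$ respectively that $I_4$ has
$1,2,3$ summands of weight $w$, whereas $I_3$ has $0,1,2$ summands of weight $\le w$. Each of
the latter contributes at most one summand of weight $w$ to $R_1I_3$, and summands of
higher weight contribute none. \qed

\section{Koszul homology and angular momentum}\label{sec.ang}

\subsection{}
For $0\le p\le2b$, let $K_p$ be the image of $\wedge^2U\otimes S_{2d-2p}$ under the Koszul
differential $\wedge^2U\otimes B_2\lra U\otimes B_3$.

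\begin{Lemma}\label{koszul}\sl
There is an isomorphism
$M^{(4)}\simeq\big(\sum_{p\ne1}K_p\big)\big/\big(\sum_{p\ \mathrm{even}}K_p\big)$.
\end{Lemma}

\demo The space $M^{(4)}=\operatorname{Tor}_1^R(A,\complex)_4$ is the homology of
$\wedge^2U\otimes A_2\to U\otimes A_3\to A_4$. By Theorem~\ref{AC}(1), it suffices to show
that $\operatorname{Tor}_1^R(\tilde A,\complex)_4=0$. The module $B$ is $2$-regular, because
$H^1(\O(a,b))=H^2(\O)=0$ on $\P^1\times\P^1$. Hence $\operatorname{Tor}_1^R(B,\complex)_4=0$.
Let $\mathcal M\simeq\O(-1)^{d}$ be the kernel of $U\otimes\O_{\P^1}\to\O_{\P^1}(d)$.
By Theorem~\ref{AC}(2), the space $\operatorname{Tor}_2^R(B/\tilde A,\complex)_4$ is the cokernel of
\[ \wedge^3U\otimes H^0(\O(d-2))\lra H^0(\wedge^2\mathcal M\otimes\O(2d-2)). \]
This cokernel imbeds in $H^1(\wedge^3\mathcal M\otimes\O(d-2))$, which is zero for $d\ge4$. \qed

\medskip

Fix $J$, and let $\cN=U^*\otimes U^*\otimes S_{2J}$. We write $\se,\sff,\sh$ for the standard
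generators of $\mathfrak{sl}_2$ acting on $\cN$, and $\se_i,\sff_i,\sh_i$ for their action on
the $i$-th factor.

\begin{Lemma}\label{psi}\sl
To every equivariant map $\Phi:U\otimes B_3\lra S_{2J}$ one can attach a vector $\psi\in\cN$,
depending linearly on $\Phi$ and skew in the first two factors, such that
\begin{equation}\label{basic}
\sh\,\psi=2k\,\psi,\qquad(\sh_1+k)(\sh_2+k)\,\psi=0.
\end{equation}
Moreover, for $k\le j\le d$, we have $\Phi(K_{d-j})=0$ iff the $S_{2j}$-isotypic component of
$\psi$ is zero.
\end{Lemma}

\demo Let $v_{(r)}\in B_r^*$ be evaluation at the pair of coordinate forms, ordered so that
$\sh v_{(r)}=-rk\,v_{(r)}$. This vector generates the module $B_r^*$, since the pair has a dense
orbit in $\P^1\times\P^1$. Therefore the invariant $\Phi\in U^*\otimes S_{2J}\otimes B_3^*$ is the
Reynolds projection of $\phi\otimes v_{(3)}$ for some $\phi\in U^*\otimes S_{2J}$ with
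$\sh\phi=3k\phi$. We can choose $\phi$ linearly in $\Phi$.

Let $v\in U^*$ be the restriction of $v_{(1)}$, and let $\psi$ be the skew-symmetrization of
$v\otimes\phi$. Then (\ref{basic}) holds. Since evaluation is multiplicative, the composite of $\Phi$
with the Koszul differential is (up to a scalar) the Reynolds projection of $\psi\otimes v_{(2)}$.
The last claim follows, because $v_{(2)}$ has a nonzero component in each summand of $B_2^*$. \qed

\subsection{}
We identify $\cN$ with $\complex[x,y,z]/(x^{d+1},y^{d+1},z^{2J+1})$, where
\[ \sff_1=x,\qquad\sh_1=d-2x\partial_x,\qquad\se_1=d\,\partial_x-x\partial_x^2, \]
and likewise for the other factors. Put
\[ s=x+y,\qquad t=x-y,\qquad q=xy,\qquad\ga=(x^{d+1},y^{d+1},s^{2J+1}). \]
A bar will denote the substitution $z=-s$, which identifies $\cN/\sff\cN$ with
$\complex[x,y]/\ga$. A form of degree $J+d-j$ is said to have {\sl level} $j$. A vector
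$\psi\in\cN$ with $\sh\psi=2k\psi$ has a unique expansion
\[ \psi=\sum_{j\ge k}\frac{\sff^{j-k}\chi_j}{2^{j-k}(j-k)!},\qquad
\se\chi_j=0,\quad\sh\chi_j=2j\chi_j. \]
Let $\psi_j\in\complex[x,y]/\ga$ be the class of $\bar\chi_j$. It has level $j$, and it is zero
iff the $S_{2j}$-isotypic component of $\psi$ is zero.

Introduce the commuting operators
\[ D=\partial_x-\partial_y,\qquad G=J(\partial_x+\partial_y)-s\,\partial_x\partial_y,\qquad[i]=G+iD, \]
which raise the level by one. Explicitly,
\begin{equation}\label{monomial}
[i]\,x^\alpha y^\beta=\alpha(J+i-\beta)\,x^{\alpha-1}y^\beta+\beta(J-i-\alpha)\,x^\alpha y^{\beta-1}.
\end{equation}
On forms of level $j$, with $p=d-j$, Euler's relation gives the rules
\begin{equation}\label{rules}
\begin{gathered}
{[j]}\,y=y\,[j-1]-d,\qquad Dq=qD-t,\\
Gs=sG+tD-2p,\qquad Gt=tG+sD,\qquad Gq=qG-(p+1)s,\\
sG=qD^2+(p-1)\,tD+\mu,\qquad\text{where }\mu=J(J+1)-p(p-1).
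\end{gathered}
\end{equation}
Define operators on forms of level $j$ by
\[ \sX^0_j=x[j+1]-(j+1)(d+j),\qquad\sX^+_j=\big(x[j+2]-d(2j+3)\big)[j+1]. \]
Let $\sY^0_j,\sY^+_j$ be obtained from these by changing $x$ to $y$ and $[i]$ to $[-i]$.
All four preserve each of the ideals $(x^{d+1})$ and $(y^{d+1})$, by (\ref{monomial}). They also
preserve $(s^{2J+1})$, since $D=2\partial_t$ and $G=s\partial_t^2-s\partial_s^2+2J\partial_s$ do so.

The next lemma is an explicit form of the Wigner--Eckart theorem for a vector operator
(see \cite{BL}).

\begin{Lemma}\label{WE}\sl
Let $\sh\psi=2k\psi$, and write $\omega_j=\frac{j^2-k^2}{j^2(4j^2-1)}$. Then, for $j\ge k$,
\[ -\big((\sh_1+k)\psi\big)_j=x\,\psi_{j+1}+\frac{k}{j(j+1)}\,\sX^0_j\,\psi_j-\omega_j\,\sX^+_{j-1}\,\psi_{j-1}. \]
The same formula holds with $\sh_2,y,\sY$ in place of $\sh_1,x,\sX$.
\end{Lemma}

\demo Every form $\chi(x,y,z)$ of level $j$ satisfies
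\[ \overline{\se\chi}=(2j+2)\,\overline{\partial_x\chi}-[j+1]\,\bar\chi. \]
Indeed, this follows from (\ref{monomial}) if $\chi$ is free of $z$, and from $[\se,\sff]=\sh$ if
$\chi$ is divisible by $x+y+z$. Now let $\chi$ be a highest weight vector of level $j$ in $\cN$,
written in the monomial basis. Then $\se\chi=0$ and $\se\,\partial_x\chi=\partial_x^2\chi$. Applying the
identity to $\chi$ and to $\partial_x\chi$, we get
\[ \overline{\partial_x\chi}=\frac{[j+1]\,\bar\chi}{2j+2},\qquad
\overline{\partial_x^2\chi}=\frac{[j+2][j+1]\,\bar\chi}{(2j+2)(2j+3)}. \]
The vectors
\[ \chi^+=\se_1\chi,\qquad\chi^0=\sh_1\chi+\frac{\sff\chi^+}{j+1},\qquad
\chi^-=\sff_1\chi-\frac{\sff\chi^0}{2j}+\frac{\sff^2\chi^+}{(2j+1)(2j+2)} \]
are killed by $\se$. By the above, their classes are respectively
\[ -\frac{\sX_j^+\,\bar\chi}{(2j+2)(2j+3)},\qquad\Big(d-\frac{x[j+1]}{j+1}\Big)\bar\chi,\qquad x\,\bar\chi. \]
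Finally, for $i=j-k$, the relation $\sh_1\sff^i=\sff^i\sh_1-2i\,\sff^{i-1}\sff_1$ gives
\[ \sh_1\sff^i\chi=-2i\,\sff^{i-1}\chi^-+\frac kj\,\sff^i\chi^0-\frac{j+k+1}{(j+1)(2j+1)}\,\sff^{i+1}\chi^+. \]
The lemma follows by substituting this into the expansion of $\psi$. \qed

\subsection{}\label{equations}
Let $\psi$ satisfy (\ref{basic}), let $j>k$, and assume that $\psi_i=0$ for all $i<j$ and for
$i=j+1$. We apply Lemma~\ref{WE} twice, and read off the components of (\ref{basic}) at the levels
$j-2,j-1,j,j+1$. The result is
\begin{align}
q\,\psi_j&=0\qquad\text{if }j\ge k+2,\label{eq1}\\
\Theta_j\,\psi_j&=0,\label{eq2}\\
q\,\psi_{j+2}+\cE\,\psi_j&=0,\label{eq3}\\
\Theta_{j+2}\,\psi_{j+2}-\frac{(j+1)(j+3)}{j(j+2)}\,\omega_{j+1}\,\cH\,\psi_j&=0\qquad\text{if }\psi_{j+3}=0.\label{eq4}
\end{align}
Here we have cancelled a factor $k$ in (\ref{eq2}) and (\ref{eq4}), and
\begin{align*}
j\,\Theta_j&=(j-1)\,x\sY^0_j+(j+1)\,\sX^0_{j-1}y,\\
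\cE&=\frac{k^2}{j^2(j+1)^2}\,\sX^0_j\sY^0_j-\omega_{j+1}\,x\sY^+_j-\omega_j\,\sX^+_{j-1}y,\\
(j+1)\,\cH&=j\,\sX^0_{j+1}\sY^+_j+(j+2)\,\sX^+_j\sY^0_j.
\end{align*}
Moving $y$ to the left by the first rule in (\ref{rules}), we find that
\begin{align*}
\Theta_j&=2qG-(j+1)(d+j-1)\,s,\\
\cH&=2qG^3-2(j+1)^2qGD^2-(j+2)\Big\{(3d+j)\,sG^2-j(j+1)(p-2)\,sD^2\\
&\qquad+\big((j+1)(3d+j)-j(p-2)\big)\,tGD-2d(d+j)(2j+3)\,G\Big\}.
\end{align*}

\section{A second equation at the lowest level}\label{sec.elim}

Equation (\ref{eq1}) is not available for $j=k+1$. We will get a substitute for it by
eliminating $\psi_{j+2}$ from (\ref{eq3}) and (\ref{eq4}). In this section we set
\[ j=k+1,\qquad c=a(j+1),\qquad\rho=a(b+1)=a(a-j+2). \]
Then $d=2a-j+1$, $p=2a-2j+1$, and $\Theta=\Theta_j=2(qG-cs)$. The operator $\cE$ becomes
\begin{align*}
\cE={}&\frac{2(j-3)}{j(j+1)(2j+3)}\,qG^2-\frac{2j}{2j+3}\,qD^2-\frac{2\big(a(j-3)+j-1\big)}{j(j+1)}\,sG\\
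&-\frac{2a(j-1)}{j}\,tD+\frac{4a\big(a(j-2)+j-1\big)}{j}.
\end{align*}
Let $C=qD^2+d\,tD$. This operator commutes with $s$, and it preserves the ideals $(x^{d+1})$ and
$(y^{d+1})$. Define
\begin{align*}
\mathcal F&=(\rho-4j)(C+\mu)+(j+1)\big(2\mu+4a(2j-3)-4\rho(a-1)\big),\\
\cS&=\Theta C-C\Theta+s\,\mathcal F.
\end{align*}

\begin{Proposition}\label{second}\sl
If $\psi$ satisfies (\ref{basic}) and $\psi_k=\psi_{k+2}=\psi_{k+4}=0$, then $\cS\,\psi_{k+1}=0$.
\end{Proposition}

\demo Let $\Theta'=\Theta-6(j+1)s$. By (\ref{rules}) we have $q\,\Theta_{j+2}=\Theta'q$. Hence
(\ref{eq3}) and (\ref{eq4}) show that $\psi_j$ is killed by
\[ \cS'=(j+2)(2j+3)\,\Theta'\cE+\frac{4(j+3)}{(j+1)(2j+1)}\,q\,\cH. \]
We will compare $\cS'$ with $\cS$ modulo left multiples of $\Theta$. For two operators from level
$j$ to level $j-1$, the sign $\sim$ will mean that their difference is $\cQ\Theta$, with
\begin{equation}\label{multipliers}
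\cQ\in\operatorname{span}\{1,\;sG,\;tD,\;qD^2,\;qG^2\}.
\end{equation}
For two operators from level $j$ to itself, it will mean that their difference is a scalar multiple
of $G\Theta$. A congruence of the latter kind may be multiplied on the left by $s$ or $\Theta$.

Write $\zeta=sG/c$ and $\theta=tD$. The last rule in (\ref{rules}) says that
\[ qD^2=c\,\zeta-(p-1)\theta-\mu,\qquad C+\mu=(j+1)(a\zeta+\theta). \]
Expanding in turn $\Theta$, $G\Theta$, $tD\Theta$, $qD^2\Theta$ and $qG^2\Theta$ by (\ref{rules}), and using
$t^2=s^2-4q$, we get
\begin{align*}
qG&\sim cs,\\
qG^2&\sim c\,\{(c+p)\zeta+\theta-2p\},\\
qt\,GD&\sim cs\,\{\zeta+\theta-4\},\\
q^2GD^2&\sim cs\,\{(c+2)\zeta-(p-3)\theta-\mu-6\},\\
q^2G^3&\sim cs\,\{((c+p)(c+2p)+2c)\zeta+(3c+2p)\theta-6c(p+1)-6p^2-\mu\}.
\end{align*}
It follows that
\begin{align*}
\Theta\zeta&\sim2s\,\{(p+1)\zeta+2\theta-4p-2\},\\
\Theta\theta&\sim2s\,\{2c\,\zeta-(p-1)\theta-4c-\mu\},\\
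(2j+3)\,\cE&\sim-2a\big((j-3)a+(j+6)(j-1)\big)\zeta-4j^2\theta+2j\mu+4a(a+2)(2j-3).
\end{align*}
By substitution,
\[ (2j+3)\,\Theta'\cE\sim s\,(e_1\zeta+e_2\theta+e_3),\qquad
\frac{q\,\cH}{(j+1)(2j+1)}\sim s\,(h_1\zeta+h_2\theta+h_3), \]
where
\begin{align*}
e_1&=-4a\,\{((j-3)a+(j+6)(j-1))(2a-5j-1)+4j^2(j+1)\},\\
e_2&=-8\,\{(j-3)\rho-j^2(j+3)\},\\
e_3&=8a\,\{4(j-3)a^2-2(3j^2-19j+12)a-5j(5j-9)\}-4j(j+3)\mu,\\
h_1&=-a\,\{2(j+3)a^2-(j^2+j-18)a+(j+6)(j^2-j+2)\},\\
h_2&=-2\,\{(j+3)\rho+j^2(j+2)\},\\
h_3&=2a\,\{4(j+3)a^2-2(j^2-18)a+(j-4)(j-6)\}+j(j+2)\mu.
\end{align*}
The three sums $(j+2)e_i+4(j+3)h_i$ have a large common factor, and we obtain
\[ \cS'\sim-8(j+1)(2j+3)\,\rho\,s\,\{(a+4)\zeta+\theta-4(a+3)\}. \]
On the other hand,
\[ \Theta(a\zeta+\theta)\sim s\,\{4a(a+2)\zeta+4j\theta-2\mu-16\rho-4a(2j-3)\}, \]
which gives $\cS\sim(j+1)\rho\,s\,\{(a+4)\zeta+\theta-4(a+3)\}$. Therefore
\[ \cS'+8(2j+3)\,\cS=\cQ\,\Theta \]
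for some $\cQ$ as in (\ref{multipliers}).

In view of (\ref{eq2}), it remains to check that $\cQ$ preserves $\ga$. It preserves $(s^{2J+1})$,
and it maps $(x^{d+2})$ into $(x^{d+1})$. Allow negative powers of $y$ for the moment, which affects
none of our formulae. By (\ref{monomial}),
\[ \Theta\,(x^{d+1}y^{J-j-1})\equiv(j+1)(p+3)\,x^{d+1}y^{J-j}\pmod{x^{d+2}}. \]
Since $\cS$ and $\cS'$ preserve divisibility by $x^{d+1}$, so does $\cQ\Theta$. Hence
$\cQ(x^{d+1}y^{J-j})$ is divisible by $x^{d+1}$. Thus $\cQ$ preserves $(x^{d+1})$ at level $j-1$, and
by symmetry it preserves $(y^{d+1})$. \qed

\section{The recurrences}\label{sec.rec}

\subsection{}
We now write our equations in an eigenbasis of $C$. For $l\le d$, define forms $\pi_l$ of degree
$d-l$ by
\[ \pi_d=1,\qquad t\,\pi_l=\pi_{l-1}+\beta_l\,s^2\pi_{l+1},\qquad\beta_l=\frac{(l+1)^2-(d+1)^2}{(2l+1)(2l+3)}. \]
They are the homogenized monic Gegenbauer polynomials in $t/s$ with parameter $-d-\frac12$.
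By the standard identities for these polynomials (see \cite[\S 4.7]{Sz}),
\begin{equation}\label{gegenbauer}
\begin{aligned}
C\,\pi_l&=\big(d(d+1)-l(l+1)\big)\,\pi_l,\\
2qD\,\pi_l&=-(d-l)\,\pi_{l-1}-(d+l+1)\,\beta_l\,s^2\pi_{l+1}.
\end{aligned}
\end{equation}
On forms of degree $m$ we have $s(\se_1+\se_2)=m(2d+1-m)-C$, so $\pi_l$ is killed by $\se_1+\se_2$.
Its class in $U^*\otimes U^*$ is thus the highest weight vector of $S_{2l}$ if $l\ge0$, and is zero
if $l<0$. Hence the skew part of $\complex[x,y]/\ga$ at level $j$ has the basis
$\{s^{J+l-j}\pi_l: l\in\cI_j\}$, where
\[ \cI_j=\{l:\ l\equiv d-1\ (\mathrm{mod}\ 2),\ \ |J-j|\le l\le\min\{J+j,d-1\}\}, \]
and the remaining skew forms $s^{J+l-j}\pi_l$ lie in $\ga$. For a skew element $g$ of level $j$, let
$g_l$ be its coordinates in this basis, with $g_l=0$ for $l\notin\cI_j$. Put
\[ \gamma_l=\beta_{l-2}\beta_{l-1},\qquad\nu_l=\frac{l(l+1)+d(d+2)}{(2l-1)(2l+3)},\qquad
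\sigma_l=l(l+1)-J(J+1)+j^2-1. \]
From $4q=s^2-t^2$, $sG=C+\mu-(j+1)tD$ and (\ref{gegenbauer}), we get
\begin{align}
(4q\,g)_l&=-g_{l+2}+2\nu_l\,g_l-\gamma_l\,g_{l-2}&&(l\in\cI_{j-2}),\label{qmatrix}\\
(2\Theta_j\,g)_l&=\alpha_l^+g_{l+2}+\alpha^0_l\,g_l+\alpha_l^-\gamma_l\,g_{l-2}&&(l\in\cI_{j-1}),\label{Tmatrix}
\end{align}
where
\begin{align*}
\alpha_l^+&=\sigma_l-(j-1)(2l+3)=(l+1-j-J)(l+2-j+J),\\
\alpha_l^0&=-2\,(j^2-1+\sigma_l\nu_l),\\
\alpha_l^-&=\sigma_l+(j-1)(2l-1)=(l+j-1-J)(l+j+J).
\end{align*}
In both formulae, the coefficient of $g_{l\pm2}$ is nonzero whenever $l\pm2\in\cI_j$.
We record one special case:
\begin{equation}\label{corner}
J-j=d-2\quad\Longrightarrow\quad\cI_j=\cI_{j-1}=\{d-1\},\quad\alpha^0_{d-1}=2(j-1)(d-j-1).
\end{equation}

\begin{Proposition}\label{higher}\sl
Assume that $4\le j\le d-3$, that $d-j$ is odd, and that $j\ne J-d+1$. If a skew element $g$ of level
$j$ satisfies $q\,g=\Theta_j\,g=0$, then $g=0$.
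\end{Proposition}

\demo If $J-j\ge d$ then $\cI_j$ is empty, and if $J-j=d-2$ then we use (\ref{corner}). So assume
$J-j\le d-3$, in which case $\cI_{j-2}$ is nonempty. For $l\in\cI_{j-2}\cap\cI_{j-1}$, formulae
(\ref{qmatrix}) and (\ref{Tmatrix}) give
\begin{equation}\label{twoterm1}
\begin{aligned}
(2l+1)\,g_{l+2}&=\big((2l-1)\nu_l-j-1\big)\,g_l,\\
(2l+1)\,\gamma_l\,g_{l-2}&=\big((2l+3)\nu_l+j+1\big)\,g_l.
\end{aligned}
\end{equation}
The only possible element of $\cI_{j-2}\setminus\cI_{j-1}$ is $l=j-J-2$. In that case
$g_l=g_{l-2}=0$, so (\ref{qmatrix}) gives $g_{l+2}=0$ and (\ref{twoterm1}) still holds. Every element of
$\cI_j$ is within distance two of $\cI_{j-2}$. Hence, if $g_l=0$ for a single $l\in\cI_{j-2}$, then $g=0$.

If $J\le1$, then $l=j-2$ lies in $\cI_{j-2}\setminus\cI_j$, and we are done. If $d-1\in\cI_{j-2}$, then the
first relation gives $(d-j-1)\,g_{d-1}=0$. In all other cases $\cI_{j-2}$ contains two elements $l,l+2$.
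The first relation at $l$ and the second at $l+2$ are then linear equations in $g_l,g_{l+2}$, with
determinant $\pm\big((d+1)^2-(j+2)^2\big)\ne0$. \qed

\subsection{}
We turn to the lowest level.

\begin{Proposition}\label{lowest}\sl
Assume $b\ge2$ and $2b<w<2d$, and let $j=k+1$. The skew elements $g$ of level $j$ with
$\Theta g=\cS g=0$ form a space of dimension at most one. If this space is nonzero, then $w$ is even,
and either $k=1$ or $(b,w)\in\{(2,6),(3,8)\}$.
\end{Proposition}

\demo We have $1\le J\le d+k-1$, so $\cI_k$ is nonempty. The eigenvalue of $\mathcal F$ on the $l$-th
basis vector is
\[ F_l=(2j-2-\rho)\,\sigma_l+(j+1)\big(2l(l+1)+2j^2-2-\rho(2j+3)\big). \]
For $l\in\cI_k$, our two equations read
\begin{gather*}
\alpha_l^+g_{l+2}+\alpha_l^-\gamma_l\,g_{l-2}=-\alpha_l^0\,g_l,\\
(2l+3)\,\alpha_l^+g_{l+2}-(2l-1)\,\alpha_l^-\gamma_l\,g_{l-2}=F_l\,g_l.
\end{gather*}
Introduce a variable $u$, and let
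\begin{gather*}
\xi=u^2+4j^2-(2J+1)^2,\qquad\eta=u^2+4(d+1)^2-1,\qquad\kappa=4(j+1)(2j+11),\\
\Gamma(u)=(\xi+4ju)\big(\eta+4(j-2)u\big)-2\rho\,u\,(\xi-4u+\kappa).
\end{gather*}
Note that $(d+1)^2=4\rho+(j-2)^2$. Solving for $g_{l\pm2}$, we obtain
\begin{equation}\label{twoterm2}
\begin{aligned}
16(2l+1)(2l+3)\,\alpha_l^+\,g_{l+2}&=\Gamma(2l+3)\,g_l,\\
16(2l+1)(2l-1)\,\alpha_l^-\gamma_l\,g_{l-2}&=\Gamma(1-2l)\,g_l.
\end{aligned}
\end{equation}
As before, $g$ is determined by any one of the $g_l$ with $l\in\cI_k$. This proves the first claim.
Henceforth assume $g\ne0$, so that all these $g_l$ are nonzero.

By direct expansion,
\begin{equation}\label{compat}
\Gamma(u)\,\Gamma(-u)-(\xi^2-16j^2u^2)\big(\eta^2-16(d+1)^2u^2\big)=4\rho\,u^2\,\Pi(u),
\end{equation}
where
\begin{align*}
\Pi(u)={}&4\,\big\{(j+2)\xi^2+(j+1)\xi\eta+\kappa\big((j-2)\xi+j\eta\big)-16j(3j+2)u^2\big\}\\
&-\rho\,\big\{(\xi+\kappa)^2-16u^2\big\}.
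\end{align*}

\noindent{\bf Claim 1:} $\Pi$ has at most two positive roots.

It is a polynomial of degree at most two in $u^2$, and its coefficient of $u^4$ is $8j+12-\rho$. If this
vanishes, then the coefficient of $u^2$ is $4(j+1)\{(2J+1)^2-(4j+11)^2+24\}$. The latter is nonzero,
because two squares which differ by $24$ are at most $49$.

\smallskip

\noindent{\bf Claim 2:} If $J>k$, then $u=2l+3$ is a positive root of $\Pi$ in each of these situations:
\[ \text{(i) }\ l,\,l+2\in\cI_k;\qquad\text{(ii) }\ l\in\cI_k\cap\{d-1,J+k\};\qquad
\text{(iii) }\ l+2=J-k\in\cI_k. \]

For (i), multiply the first relation in (\ref{twoterm2}) at $l$ with the second at $l+2$. This shows
that the left side of (\ref{compat}) is zero. In (ii) we have $g_{l+2}=0$, and so $\Gamma(u)=0$. In (iii)
we have $g_l=0$, and so $\Gamma(-u)=0$. In both situations the second term of (\ref{compat}) also
vanishes, since $\xi=\pm4ju$ or $\eta=4(d+1)u$.

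\smallskip

We now distinguish five cases. The first three show that $J$ is even, so in the last two we may
assume $k\ge2$.

\medskip

\noindent{\bf Case 1:} $J\le k$, and $J$ odd.

\noindent Then $k-J\in\cI_k\setminus\cI_j$, which contradicts $g_{k-J}\ne0$.

\medskip

\noindent{\bf Case 2:} $J\le k$, and $J$ even.

\noindent Here $l=k+1-J\in\cI_k$ and $l-2\notin\cI_j$, so $\Gamma$ vanishes at $u=1-2l<0$. But at this
point $\xi=-4ju$, and $\Gamma(u)=-2\rho u\,(\kappa-4(j+1)u)>0$.

\medskip

\noindent{\bf Case 3:} $J>k$, and $J$ odd.

\noindent Claim 2 gives $|\cI_k|+1$ positive roots. Hence $|\cI_k|=1$, which means that $J-k=d-1$.
This is excluded by (\ref{corner}), since $d-j-1=2b-2\neq0$.

\medskip

\noindent{\bf Case 4:} $J>k\ge2$, $J$ even, and $J+k\le d-2$.

\noindent Now $\cI_k=\{J-k+1,J-k+3,\dots,J+k-1\}$ gives $k-1$ positive roots, so $k\le3$.

If $k=2$, then the root is $u=2J+1$, where $\xi=36$. The equation $\Pi(u)=0$ becomes
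\[ (\rho+108)(2089-u^2)=230400. \]
Thus $u\in\{9,13,17,\dots,45\}$, and divisibility leaves $u=13,17,37,45$. The corresponding values of
$(d+1)^2=4\rho+1$ are $49,81,849,13969$. The first two give $J=d$, contrary to our assumption, and the
last two are not squares.

If $k=3$, then $\Pi$ vanishes at $u=2\pm(2J+1)$, where $\xi=4u+60$. Hence these two numbers are roots of
\[ u^3+51u^2+311u+4725-4\rho\,(7u+241). \]
Their sum is $4$, so the third root is $-55$. This forces $\rho=85/2$, which is not an integer.

\medskip

\noindent{\bf Case 5:} $J>k\ge2$, $J$ even, and $J+k\ge d$.

\noindent Now $\cI_k=\{J-k+1,\dots,d-1\}$ has $(w-2b)/2$ elements and gives as many positive roots.
Hence $w=2b+2$ or $w=2b+4$. Moreover,
\[ 0=\Gamma(2d+1)=8a(2d+1)(3-b)\,\{d(d-1)-J(J+1)+3(k+2)(k-1)\}. \]
If $w=2b+2$, the last factor is $-4(k-1)(b-2)$, and so $(b,w)=(2,6)$ or $(3,8)$. If $w=2b+4$, the last
factor is $16k-18-4b(k-3)$, which is not divisible by $4$. Then $b=3$, so that $d=j+5$, $J=2j$ and
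$\rho=4j+8$. But these values give
\[ \Pi(2d-3)=-512\,(j+1)(j+5)(2j+9)\ne0, \]
contrary to Claim 2. \qed

\section{End of the proof of Theorem \ref{main}}\label{sec.end}

\subsection{}\label{summary}
If $b=1$, then $M^{(4)}=0$ by Lemma~\ref{koszul}. So assume $b\ge2$. By Lemma~\ref{invariant} we may also
assume $w<2d$. Call an equivariant map $\Phi:U\otimes B_3\lra S_{2J}$ {\sl admissible} if it kills $K_p$ for
all even $p$, and {\sl trivial} if it kills $K_p$ for all $p\ne1$. By Lemma~\ref{koszul}, the space of
admissible maps modulo the trivial ones has dimension $m_w$.

Let $\Phi$ be admissible and nontrivial, let $\psi$ be as in Lemma~\ref{psi}, and let $j$ be the least index
with $\psi_j\ne0$. Then $d-j$ is odd, $k+1\le j\le d-3$, and $\psi_{j+1}=0$. Since $\cI_j$ is nonempty, we also
have $j\ge J-d+1=d-w+1$; in particular $w\ge4$. Equations (\ref{eq1}), (\ref{eq2}) and
Proposition~\ref{higher} now show that
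\[ j=\max\{k+1,\,d-w+1\}. \]
So an admissible map is trivial as soon as the component of $\psi$ at this one level vanishes.

If $w>2b$, this level is $k+1$. Propositions~\ref{second} and~\ref{lowest} then show that $m_w\le1$, and that
$m_w=0$ unless $w\in\cW$.

If $w\le2b$, the level is $d-w+1$, where $\cI_j=\{d-1\}$. Hence $m_w\le1$, and $m_w=0$ unless $w$ is even and
$w\ge4$. Such a $w$ lies in $\cW$ if $w\le8$ or $k=1$. In view of Proposition~\ref{lower}, only the following
statement is left to prove.

\begin{Proposition}\label{small}\sl
If $k\ge2$ and $w$ is even with $10\le w\le2b$, then $m_w=0$.
\end{Proposition}

By what we have just seen, it suffices to show that every admissible map kills $K_{w-1}$. We will do so by
keeping $d$ and $w$ fixed and letting $k$ vary.

\subsection{}
Assume that $w$ is even and $10\le w\le\min\{d,2b+2\}$. Regard $S_m$ as the space of polynomials of degree
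$\le m$ in one variable, with $\se$ acting as the derivative. A highest weight vector of type $S_{2J}$ in
$U\otimes B_3$ is then a form of degree $w$ in three variables $T,y_1,y_2$ which is invariant under
simultaneous translation. It is determined by its restriction to $(y_1,y_2)=(0,1)$, and we identify it with
this polynomial in $T$.

Up to scalars, the inclusions $U\subseteq B_1$ and $S_{2d-2p}\subseteq B_2$ are given by
\begin{align*}
(\tau-\alpha)^d&\longmapsto(y_1-\alpha)^a(y_2-\alpha)^b,\\
(z-\alpha)^{2d-2p}&\longmapsto(y_2-y_1)^p(y_1-\alpha)^{2a-p}(y_2-\alpha)^{2b-p}\qquad(\alpha\in\complex).
\end{align*}
Restriction to $(0,1)$ is therefore described by the $\complex[T]$-linear operator
\[ \E(\tau^iz^m)=\frac{(-b)_i}{(-d)_i}\cdot\frac{(p-2b)_m}{(2p-2d)_m}, \]
where $(x)_m=x(x+1)\cdots(x+m-1)$. For $1\le r\le6$ with $p=w-r\le2b$, let $\cL_r\subseteq\complex[T]$ be the
space of highest weight vectors of type $S_{2J}$ in $K_p$. It consists of the polynomials
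$\E\,P(T-z,\tau-z)$, where $P$ runs over the skew binary forms of degree $r$. So it is spanned by
\[ P_{r,i}=\E\big\{(T-z)^{r-i}(\tau-z)^i-(T-z)^i(\tau-z)^{r-i}\big\},\qquad0\le i<r/2. \]
By skew-symmetry, all the $\cL_r$ lie in the six-dimensional space
\[ \cL=\{g\in\complex[T]:\ \deg g\le6,\ \E\,g(\tau)=0\}. \]
There are six polynomials $P_{r,i}$ with $r\in\{2,4,6\}$. Let $\Delta$ be the determinant of their coefficients
at $(T-\frac12)^m$, $1\le m\le6$. Thus $\Delta\ne0$ iff $\cL_2+\cL_4+\cL_6=\cL$. Since $\cL_1\subseteq\cL$, we
conclude that
\begin{equation}\label{criterion}
w\le2b\ \text{ and }\ \Delta\ne0\quad\Longrightarrow\quad m_w=0.
\end{equation}
After the substitution $b=(d-k)/2$, the determinant is a polynomial in $k$. For fixed $w$, its coefficients are
rational functions of $d$ without poles in the range $d\ge w$. Proposition~\ref{small} follows from
(\ref{criterion}) and the next lemma.

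\begin{Lemma}\sl
If $w$ is even and $10\le w\le d$, then
\[ \Delta=\delta\cdot k^3\,(k^2-1)\,(k^2-d^2), \]
where $\delta$ is a nonzero number which depends only on $d$ and $w$.
\end{Lemma}

\demo By the Chu--Vandermonde identity, changing $k$ to $-k$ has the same effect on $\E$ as changing
$(\tau,z)$ to $(1-\tau,1-z)$. Hence, for even $r$, the coefficient of $(T-\frac12)^m$ in $P_{r,i}$ is a
polynomial in $k$ of the same parity as $m$. Its degree is at most $r-m$. It follows that $\Delta$ is odd,
is divisible by $k^3$, and has degree at most
\[ (2+4+4+6+6+6)-(1+2+\dots+6)=7. \]

Next, $\Delta$ vanishes at $k=1$. For odd $d>w$ this follows from (\ref{criterion}) and case W4 of
Proposition~\ref{lower}. It then holds for all $d$ by rationality.

Now let $k=d$, so that $\E\,\tau^i=0$ for $i>0$. Write $h=d-w$, and define a linear form on $\complex[T]$ by
$\ell(T^m)=(1-w)_m/(h+1)_m$. Since
\[ \E\,z^{r-m}=\frac{(2h+r+1)_m}{(1-w)_m}\;\E\,z^r, \]
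the Chu--Vandermonde identity gives, for even $r$,
\begin{align*}
\ell\,\E\big\{(T-z)^i(\tau-z)^{r-i}\big\}&=\E\,z^r\cdot\sum_m(-1)^m\binom im\frac{(2h+r+1)_m}{(h+1)_m}\\
&=\E\,z^r\cdot\frac{(-1)^i\,h!\,(h+r)!}{(h+i)!\,(h+r-i)!}.
\end{align*}
This is unchanged if $i$ is replaced by $r-i$, so $\ell$ kills our six polynomials. They have no constant
terms, and $\ell(T)\ne0$; hence they are dependent. Thus $\Delta$ vanishes at $k=d$, and the factorization follows.

To see that $\delta\ne0$, take $k=d-w+2$. Then $k\ge2$, $w=2b+2$ and $b\ge4$. Any linear form on $\complex[T]$
which kills $\cL_2,\cL_4,\cL_6$ defines an equivariant map $\Phi$ which kills $K_{2b},K_{2b-2},K_{2b-4}$. The
corresponding vector $\psi$ has $\psi_k=\psi_{k+2}=\psi_{k+4}=0$. Then $\psi_{k+1}=0$ by (\ref{eq2}) and
Propositions~\ref{second} and~\ref{lowest}. In turn, $\psi_{k+3}=0$ by (\ref{eq1}), (\ref{eq2}) and
Proposition~\ref{higher}. So the linear form also kills $\cL_3$ and $\cL_5$. This shows that
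\[ \cL_2+\cL_4+\cL_6=\cL_2+\cL_3+\cL_4+\cL_5+\cL_6. \]

Write $T_m=T^m-\E\,\tau^m$. For our value of $k$, we have $\E\,z^m=0$ whenever $m>r-2$. Hence $P_{2,0}=T_2$ and
$P_{3,0}=T_3-3(\E z)\,T_2$. The space $\cL_3$ also contains
\[ \E\,(T-\tau)^3=T_3-3(\E\tau)\,T_2+3(\E\tau^2)\,T_1, \]
and $\E\,\tau^2\ne0$. Therefore $\cL_2+\cL_3$ contains $T_1,T_2,T_3$. Since $P_{r,0}$ has degree exactly $r$, the
sum $\cL_2+\dots+\cL_6$ is all of $\cL$. Thus $\Delta\ne0$ for this value of $k$. \qed

\medskip

This proves Proposition~\ref{small}, and with it Theorem~\ref{main}. \qed

\section{Examples}\label{sec.ex}

\subsection{Binary forms}
For $n=1$, $b\ge2$ and $d\le8$, the theorem gives the following numbers of minimal generators.
\[ \begin{array}{c|c|c|c|l}
(a,b)&\text{quadrics}&\text{cubics}&\text{quartics}&\cW\\ \hline
(3,2)&0&0&28&4,6,8,10\\
(4,2)&1&3&31&4,6,12\\
(4,3)&0&10&66&4,6,8,10,12,14\\
(5,2)&3&4&38&4,6\\
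(5,3)&1&19&64&4,6,8,16\\
(6,2)&6&1&46&4,6
\end{array} \]
The first four rows agree with the machine computations in \cite[Table 1]{LS}.

\subsection{Quintics}
For $(a,b)=(3,2)$ and any $n\ge2$, there are no quadrics, and
\begin{align*}
M^{(3)}&=S_{(10,4,1)}\oplus S_{(8,6,1)}\oplus S_{(11,2,2)}\oplus S_{(9,4,2)}\oplus S_{(8,5,2)}
\oplus S_{(6,6,3)}\oplus S_{(7,4,4)},\\
M^{(4)}&=S_{(16,4)}\oplus S_{(14,6)}\oplus S_{(12,8)}\oplus S_{(10,10)}.
\end{align*}
For $n=2$, these restrict to the $SL_3$-modules which were found with Macaulay-2 in \cite[\S 10]{AC2}.

\end{document}
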